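\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Minimizing Sums of Posimodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a posimodular function $f$ on an $n$-element set, we seek a nonempty subset of minimum value. Ishii and Makino proved that this takes exponentially many queries to an evaluation oracle. We show that the problem becomes tractable when $f$ is given, as a network is, by its local terms. If $f$ is a sum of $m\ge n$ posimodular terms, each depending on at most $r$ elements, then a randomized algorithm minimizes it in $2^{O(r)}mn^2\log^2m$ time. This is polynomial in the size of the value tables, with no bound on $r$, and it uses neither submodularity nor symmetry.

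We also show that Karger's bound on the number of small cuts follows from posimodularity of the terms alone: if the minimum is positive, at most $2^{O(\alpha r)}n^{\lceil2\alpha\rceil}$ sets are within a factor $\alpha$ of it. All extreme sets can be found in randomized polynomial time as well.

In contrast, the minimum transversal problem with nonuniform demands is NP-hard already for $r=2$. For undirected cut functions, where it is the source location problem with uniform costs, we solve it in deterministic almost-linear time.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ elements. A function $f:2^V\to\mathbb R$ is \emph{posimodular} if
\begin{equation}\label{posi}
f(X)+f(Y)\ge f(X\setminus Y)+f(Y\setminus X)\qquad(X,Y\subseteq V),
\end{equation}
and \emph{submodular} if $f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$ for all $X,Y$. Cut functions of undirected networks have both properties, while those of directed networks in general have only the second. Posimodularity is therefore the usual explanation for the special structure of undirected cuts.

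Two families of sets carry much of this structure. A nonempty set $X$ is \emph{extreme} if $f(Y)>f(X)$ for all nonempty $Y\subsetneq X$. It is \emph{solid} if, for some $v\in X$, the same inequality holds for all $Y$ with $v\in Y\subsetneq X$. For posimodular $f$, the extreme sets are laminar, and the solid sets are subtrees of a common \emph{host tree} on $V$ \cite{SMNF}. The standard algorithms for minimizing $f$ \cite{Q,NI}, for finding its extreme sets \cite{N}, and for using the host tree \cite{SMNF} all assume submodularity in addition.

Ishii and Makino \cite{IM} asked whether this assumption can be dropped. For a function given by an evaluation oracle, they showed that it cannot: minimization over nonempty sets needs $\Omega(2^{n/7.54})$ queries. Halld\'orsson, Ishii, Makino and Takazawa \cite{HIMT} raised the bound to $\Omega(2^{0.32n})$, gave an algorithm with $O(2^{0.92n})$ evaluations, and proved fixed-parameter tractability in the size of the range.

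A network, however, is presented as a list of edges, each contributing one term to the cut function. In this paper we ask the question of \cite{IM} for inputs of this kind.
\begin{equation}\label{prob}
\begin{array}{ll}
\multicolumn{2}{l}{\mbox{\sc Posimodular Sum Minimization}}\\[.08cm]
\mbox{Input:}&\mbox{Sets }V_1,\dots,V_m\subseteq V\mbox{ and tables of posimodular }f_i:2^{V_i}\to\mathbb Z,\\[.08cm]
\mbox{Output:}&\mbox{A nonempty }X\subseteq V\mbox{ minimizing }f(X)=\sum_{i=1}^m f_i(X\cap V_i).
\end{array}
\end{equation}
We call $r=\max_i|V_i|$ the \emph{rank}. It is not assumed to be bounded. Edges, hyperedges and arbitrary monotone functions are examples of terms. General terms are more than combinations of submodular and monotone ones (Example~\ref{ex}).

The closest earlier result is due to Fulla, Uppman and \v{Z}ivn\'y \cite{FUZ}. Their classification of surjective Boolean valued constraint problems implies that (\ref{prob}) is polynomially solvable for each fixed rank. They approximate every term by a generalized cut function and then enumerate near-optimal cuts. The approximation factor grows with $r$ and enters the exponent of $n$, so the method does not give a polynomial algorithm for (\ref{prob}).

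\subsection*{Our Contributions}

We prove the following results.
\begin{enumerate}
\item Problem (\ref{prob}) can be solved with high probability in $2^{O(r)}mn^2\log^2m$ time, where we assume $m\ge n$. Since the largest table has $2^r$ entries, this is polynomial in the input size. All extreme sets can also be computed in randomized polynomial time.

\item Suppose that $f_i(\emptyset)=0$ for all $i$ and that the optimal value $\lambda$ is positive. Then at most $2^{(a+1)r}n^a$ nonempty sets have value at most $\alpha\lambda$, where $a=\lceil2\alpha\rceil$. In particular, there are at most $8^rn^2$ minimizers. Both the quadratic dependence on $n$ and an exponential dependence on $r$ are necessary.

\item The minimum transversal problem of \cite{SMNF}, which is governed by solid sets, is NP-hard for sums of rank two. For undirected cut functions, every Gomory--Hu tree is a host tree. This yields a deterministic almost-linear time algorithm for source location with uniform costs and arbitrary demands. The fastest earlier algorithm we know of uses $O(n)$ maximum flows \cite{AIMF}.
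\end{enumerate}

Thus, for explicit inputs, posimodularity suffices for the problems governed by extreme sets, but not for those governed by solid sets.

The second result extends the bounds of Karger and Stein \cite{KS} for graphs and of Kogan and Krauthgamer \cite{KK} for hypergraphs. We use their method of random contraction. One step contracts several groups at once, as in the hedge contractions of Ghaffari, Karger and Panigrahi \cite{GKP}. The new ingredient is an inequality between the degrees and the pairwise connectivities of an arbitrary posimodular function (Theorem~\ref{key}). It tells us what to contract in a term that has no edges to point to.

Our algorithm for (\ref{prob}) is randomized, and we do not know a deterministic polynomial one. It needs access to the individual terms, so it does not improve the bounds for a single oracle.

Section~\ref{pre} fixes notation and derives two consequences of (\ref{posi}). Section~\ref{deg} proves the degree inequality. Section~\ref{alg} presents the algorithm, the counting bound and the computation of extreme sets. Section~\ref{solid} deals with solid sets.

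\section{Preliminaries}\label{pre}

Taking $X=Y$ in (\ref{posi}) shows that a posimodular function is smallest at $\emptyset$. After subtracting constants, we assume that every posimodular function vanishes at $\emptyset$ and is therefore nonnegative. By adding zero terms we assume $m\ge n$, and we take $r\ge1$. We write $f(v)$ for $f(\{v\})$, and $[P]$ for the $0/1$ value of a statement $P$.

Running times count arithmetic operations, table look-ups and draws of a uniform integer from an interval. \emph{With high probability} means with probability at least $1-n^{-c}$, for any fixed $c$.

\begin{lemma}\label{two}
Let $g:2^N\to\mathbb R$ be posimodular, and let $X\subseteq N$.
\begin{itemize}
\item[(i)] For every $K\subseteq N$, we have $g(K\cap X)+g(K\setminus X)\le g(K)+2g(X)$.
\item[(ii)] For pairwise disjoint sets $Q_1,\dots,Q_k\subseteq N$ with union $L$, we have
\[
g(X\setminus L)+\sum_{j=1}^k g(Q_j\setminus X)\le g(X)+\sum_{j=1}^k g(Q_j).
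\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Applying (\ref{posi}) to the pairs $(K,X)$ and $(X,X\setminus K)$ gives
\[
g(K\setminus X)+g(X\setminus K)\le g(K)+g(X),\qquad
g(K\cap X)\le g(X)+g(X\setminus K).
\]
Their sum is the assertion.

(ii) Put $X_0=X$ and $X_j=X_{j-1}\setminus Q_j$. Since the $Q_j$ are disjoint, $Q_j\setminus X_{j-1}=Q_j\setminus X$. Hence (\ref{posi}) gives $g(X_j)+g(Q_j\setminus X)\le g(X_{j-1})+g(Q_j)$. Summing over $j$ proves (ii).
\end{proof}

One might try to solve (\ref{prob}) by writing each term as a monotone function plus a function that is both posimodular and submodular, and then applying \cite{N} to the sum of the latter parts. The next example shows that such a decomposition need not exist.

\begin{example}\label{ex}
Let $N=\{v,a,b,x,y\}$, and put $A=\{v,x,a\}$, $B=\{v,x,b\}$ and $C=\{v,y\}$. Every monotone function $g$ satisfies
\begin{equation}\label{star}
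g(A)+g(B)+2g(C)\ge g(a)+g(b)+2g(v).
\end{equation}
So does every posimodular and submodular function: apply submodularity to $(A,C)$ and to $(B,C)$, and then (\ref{posi}) to $(A\cup C,B\cup C)$.

Let $\mathcal D$ be the family of sets contained in one of $A,B,C$. Starting from the posimodular function
\[
F(X)=\bigl[|X\cap\{v,a\}|=1\bigr]+\bigl[|X\cap\{v,b\}|=1\bigr]+[X\ne\emptyset],
\]
define $g(C)=F(C)-1=2$, $g(X)=F(X)$ for the other sets in $\mathcal D$, and $g(X)=10^{|X|}$ for $X\notin\mathcal D$. The two sides of (\ref{star}) are then $8$ and $10$. Hence $g$ has no decomposition of the above kind.

To verify (\ref{posi}) for $g$, let $X\cap Y\ne\emptyset$. If $X\notin\mathcal D$, then $g(X)\ge g(X\setminus Y)+3$, while $g(Y\setminus X)\le g(Y)+3$ holds for every $Y$. So we may assume $X,Y\in\mathcal D$, and it remains to treat $X=C$. The case $Y=C$ is trivial, and $Y=\{y\}$ gives $2+1\ge3$. In the remaining cases, $Y$ contains $v$ and misses $a$ or $b$. Then one of the first two summands of $F$ has slack $2$ in (\ref{posi}), which pays for the decrease at $C$.
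\end{example}

\section{Degrees and connectivities of a posimodular function}\label{deg}

Let $g:2^N\to\mathbb R$ be posimodular, and let $\rho\notin N$ be an extra element, called the \emph{root}. A set $X\subseteq N$ \emph{splits} a set $K\subseteq N\cup\{\rho\}$ if both $K\cap X$ and $K\setminus X$ are nonempty. For distinct $u,v\in N\cup\{\rho\}$, define their \emph{connectivity} by
\[
\kappa_g(u,v)=\min\{g(X)\mid X\subseteq N\mbox{ splits }\{u,v\}\}.
\]
Let $\theta_g$ be the largest connectivity, with $\theta_g=0$ if $N=\emptyset$.

A set that splits $\{u,w\}$ also splits $\{u,v\}$ or $\{v,w\}$. Hence, for $t\ge0$, the relation ``$u=v$ or $\kappa_g(u,v)>t$'' is an equivalence on $N\cup\{\rho\}$. Let $\Pi_g(t)$ be its set of classes, and put
\[
\mu_g(t)=|N|+1-|\Pi_g(t)|.
\]
We have $1\le\mu_g(t)\le|N|$ for $t<\theta_g$, and $\mu_g(t)=0$ for $t\ge\theta_g$. By definition,
\begin{equation}\label{safe}
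\mbox{a set $X$ with $g(X)\le t$ splits no class of $\Pi_g(t)$.}
\end{equation}

For a cut function, the next theorem follows from the existence of a Gomory--Hu tree. Without submodularity we use instead the greedy refinement that underlies the ancestor trees of Cheng and Hu \cite{CH}.

\begin{theorem}\label{key}
Every posimodular function $g:2^N\to\mathbb R$ with $g(\emptyset)=0$ satisfies
\[
\sum_{v\in N}g(v)\le2\int_0^{\theta_g}\mu_g(t)\,dt.
\]
\end{theorem}

\begin{proof}
Start with the partition of $N\cup\{\rho\}$ that has one class, and repeat the following step. Among the subsets of $N$ that split some class, choose $X$ with minimum $g(X)$. Choose \emph{one} class $K$ split by $X$, and replace it by $K\cap X$ and $K\setminus X$. After $|N|$ steps all classes are singletons. Let $t_j$ be the value $g(X)$ in step $j$.

We first show that
\begin{equation}\label{int}
\sum_{j=1}^{|N|}t_j=\int_0^{\theta_g}\mu_g(t)\,dt.
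\end{equation}
The sequence $t_j$ is nondecreasing, because a set that splits a class also splits a class of every earlier partition. Fix $t\ge0$ and consider the partition obtained after all steps with $t_j\le t$. Elements of different classes have been separated by a set of value at most $t$, and no such set splits a class. This partition is therefore $\Pi_g(t)$. Thus $\mu_g(t)=|\{j\mid t_j>t\}|$, and integration gives (\ref{int}).

At any stage, let $\mathcal K$ be the family of classes not containing $\rho$, and let $L$ be their union. We maintain a second family $\mathcal Q$ of pairwise disjoint sets with union $L$, such that after $j$ steps
\begin{equation}\label{inv}
\sum_{K\in\mathcal K}g(K)+\sum_{Q\in\mathcal Q}g(Q)\le2(t_1+\dots+t_j).
\end{equation}
Initially both families are empty. Suppose that the next step splits $K$ by $X$. We show that the left side of (\ref{inv}) grows by at most $2g(X)$.

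{\bf Case $\rho\notin K$.} The set $L$ does not change, and we keep $\mathcal Q$. The bound is Lemma~\ref{two}(i).

{\bf Case $\rho\in K$.} The family $\mathcal K$ gains the class $X\setminus L$, and its union becomes $L\cup X$. Replace $\mathcal Q$ by $\{X\}\cup\{Q\setminus X\mid Q\in\mathcal Q\}$, which is a disjoint family with union $L\cup X$. The increase is
\[
g(X\setminus L)+g(X)+\sum_{Q\in\mathcal Q}\bigl(g(Q\setminus X)-g(Q)\bigr),
\]
and this is at most $2g(X)$ by Lemma~\ref{two}(ii).

At the end, $\mathcal K$ consists of the singletons of $N$. Since $g\ge0$, the theorem follows from (\ref{int}) and (\ref{inv}).
\end{proof}

The factor $2$ cannot be improved, as the cut function of a single edge shows.

\section{Polynomial time algorithm for posimodular sums}\label{alg}

Let $f$ be as in (\ref{prob}), and let $\lambda$ be its minimum over nonempty sets. Until the proof of Theorem~\ref{main} we assume $\lambda>0$.

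\subsection{Random contraction}

The algorithm maintains a family $\mathcal P$ of pairwise disjoint nonempty subsets of $V$, called \emph{blocks}. Elements outside the blocks have been discarded. Let $N_i$ be the set of blocks that meet $V_i$, and define
\[
g_i(\mathcal A)=f_i\Bigl(V_i\cap\bigcup_{P\in\mathcal A}P\Bigr)\qquad(\mathcal A\subseteq N_i).
\]
Then $|N_i|\le r$. Since the blocks are disjoint, $g_i$ is posimodular. We abbreviate $\Pi_{g_i}$, $\mu_{g_i}$ and $\theta_{g_i}$ to $\Pi_i$, $\mu_i$ and $\theta_i$; they always refer to the current blocks.

To \emph{contract term $i$ at level $t$} means to do the following for each class of $\Pi_i(t)$. If the class contains $\rho$, discard its blocks. Otherwise, merge its blocks into one. This lowers $|\mathcal P|$ by exactly $\mu_i(t)$.

The algorithm has an integer parameter $a\ge2$.

\medskip
\noindent{\bf Algorithm} {\sc ContractTerms}$(f,a)$

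\smallskip
\noindent{\bf Step 0.} Let $\mathcal P:=\{\{v\}\mid v\in V\}$.

\smallskip
\noindent{\bf Step 1.} While $|\mathcal P|>(a+1)r$, choose a point $(i,t)$ uniformly from
\[
\Omega=\{(i,t)\mid 1\le i\le m,\ 0\le t<\theta_i\},
\]
and contract term $i$ at level $t$.

\smallskip
\noindent{\bf Step 2.} Output all nonempty unions of blocks, and halt.

\medskip
Here $\Omega$ is a disjoint union of intervals. We write $|\cdot|$ for length, and regard $\mu(i,t)=\mu_i(t)$ as a function on $\Omega$.

\begin{lemma}\label{progress}
If there are $k$ blocks, then $\int_\Omega\mu\ge k\lambda/2$. In particular, $|\Omega|>0$ in Step 1.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{key} to each $g_i$. A block that misses $V_i$ contributes $f_i(\emptyset)=0$ to term $i$, so
\[
2\int_\Omega\mu\ \ge\ \sum_{i=1}^m\sum_{P\in N_i}f_i(P\cap V_i)\ =\ \sum_{P\in\mathcal P}f(P)\ \ge\ k\lambda.\qedhere
\]
\end{proof}

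\begin{lemma}\label{risk}
Let $S$ be a union of blocks, and let $B=\{(i,t)\in\Omega\mid t<f_i(S\cap V_i)\}$. Then $|B|\le f(S)$, and $S$ remains a union of blocks after a contraction at any point of $\Omega\setminus B$.
\end{lemma}

\begin{proof}
The bound on $|B|$ is immediate. Let $(i,t)\in\Omega\setminus B$, and let $\mathcal A$ consist of the blocks in $N_i$ that are contained in $S$. Then $g_i(\mathcal A)=f_i(S\cap V_i)\le t$, so $\mathcal A$ splits no class of $\Pi_i(t)$ by (\ref{safe}). Hence no block of $S$ lies in the class of $\rho$, and none is merged with a block outside $S$.
\end{proof}

\begin{lemma}\label{survive}
Every nonempty set $S$ with $f(S)\le a\lambda/2$ is output by {\sc ContractTerms}$(f,a)$ with probability at least $n^{-a}$.
\end{lemma}

\begin{proof}
If $n\le(a+1)r$, then all nonempty sets are output. Assume $n>(a+1)r$. For integers $k\ge ar$, put
\[
\psi(k)=\binom{k-ar+a}{a}^{-1}\le1.
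\]
For $k>ar$ we have $\psi(k-1)-\psi(k)=a\psi(k)/(k-ar)$, and this difference decreases with $k$. Consequently,
\begin{equation}\label{convex}
\psi(k-j)\ge\psi(k)\Bigl(1+\frac{aj}{k-ar}\Bigr)\qquad\mbox{for }k>(a+1)r\mbox{ and }1\le j\le r.
\end{equation}

We claim that, from any state with $k\ge ar$ blocks in which $S$ is a union of blocks, $S$ is output with probability at least $\psi(k)$. This is clear for $k\le(a+1)r$. For larger $k$ we use induction, noting that a contraction removes between $1$ and $r$ blocks.

Let $B$ be as in Lemma~\ref{risk}, so that $|B|\le a\lambda/2$. By Lemma~\ref{progress} and $\mu\le r$,
\[
\int_{\Omega\setminus B}\mu\ \ge\ \frac{k\lambda}2-r|B|\ \ge\ \frac{(k-ar)\lambda}2.
\]
By Lemma~\ref{risk}, the induction hypothesis and (\ref{convex}), the probability in question is at least
\begin{align*}
\frac1{|\Omega|}\int_{\Omega\setminus B}\psi(k-\mu)
&\ge\frac{\psi(k)}{|\Omega|}\Bigl(|\Omega|-|B|+\frac a{k-ar}\int_{\Omega\setminus B}\mu\Bigr)\\
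&\ge\frac{\psi(k)}{|\Omega|}\Bigl(|\Omega|-|B|+\frac{a\lambda}2\Bigr)\ \ge\ \psi(k).
\end{align*}
This proves the claim. Finally, $\psi(n)\ge\binom na^{-1}\ge n^{-a}$.
\end{proof}

A run outputs fewer than $2^{(a+1)r}$ sets. Summing the probabilities in Lemma~\ref{survive} gives the counting bound. Nothing so far has used integrality of the values.

\begin{theorem}\label{count}
Let $f$ be a sum of real-valued posimodular terms of rank at most $r$, each vanishing at $\emptyset$, and let $\lambda>0$. For $\alpha\ge1$ and $a=\lceil2\alpha\rceil$, at most $2^{(a+1)r}n^a$ nonempty sets $S$ satisfy $f(S)\le\alpha\lambda$.
\end{theorem}

\begin{remark}
The cut function of a cycle through $V\cup\{\rho\}$, restricted to subsets of $V$, has rank two and $\binom{n+1}2$ minimizers. The single term $[X\ne\emptyset]$ has rank $r=n$ and $2^r-1$ minimizers. An exponential dependence on $r$ is also unavoidable in the number of table entries read, by the lower bound of \cite{IM} for $m=1$.
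\end{remark}

\subsection{Running time}

\begin{lemma}\label{time}
One run of {\sc ContractTerms}$(f,2)$, including the evaluation of $f$ on all sets it outputs, takes $2^{O(r)}m\log m$ time.
\end{lemma}

\begin{proof}
All connectivities of $g_i$ can be computed in $2^{O(r)}$ time by scanning its values. They determine $\theta_i$ and every $\Pi_i(t)$. Up to renaming blocks, $g_i$ changes only when two blocks in $N_i$ are merged or one is discarded. This happens at most $r$ times for each $i$.

To detect these events, give each element the weight one plus the number of terms containing it, and label it with its block. When two blocks are merged, relabel the lighter one. Whenever an element is relabeled or discarded, inspect the terms containing it, in $2^{O(r)}$ time each. An element is relabeled $O(\log(mr))$ times, so the total cost is $2^{O(r)}m\log m$.

The connectivities are integers, so $\Pi_i(t)$ depends only on $\lfloor t\rfloor$. We can thus sample from $\Omega$ by drawing an integer below $\sum_i\theta_i$ and locating it in a balanced tree of partial sums. A draw or an update costs $O(\log m)$. Step 2 evaluates fewer than $8^r$ sets, in $O(mr)$ time each.
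\end{proof}

\begin{theorem}\label{main}
{\sc Posimodular Sum Minimization} can be solved with high probability in $2^{O(r)}mn^2\log^2m$ time, which is polynomial in the input size. The set returned has minimum cardinality among the nonempty minimizers.
\end{theorem}

\begin{proof}
We no longer assume $\lambda>0$. Consider $f'(X)=(n+1)f(X)+|X|$. It is a sum of $m+n$ posimodular terms of rank at most $r$, and it is positive on nonempty sets. Since $f$ is integral, the minimizers of $f'$ are the minimizers of $f$ of minimum cardinality.

Run {\sc ContractTerms}$(f',2)$ independently $\lceil cn^2\ln n\rceil$ times, and return the best set found. By Lemma~\ref{survive}, a fixed minimizer is missed with probability at most $n^{-c}$. Lemma~\ref{time} gives the time bound. The input has at least $m+2^r$ entries, so the bound is polynomial in its size.
\end{proof}

\subsection{Extreme sets and their applications}

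Two extreme sets $X,Y$ are disjoint or nested, since otherwise $f(X\setminus Y)>f(X)$ and $f(Y\setminus X)>f(Y)$ would contradict (\ref{posi}). Hence there are fewer than $2n$ extreme sets.

\begin{corollary}\label{extreme}
All extreme sets of a posimodular sum can be computed with high probability in $2^{O(r)}mn^4\log^2m$ time.
\end{corollary}

\begin{proof}
For a nonempty $U\subseteq V$, let $M(U)$ be a minimizer of minimum cardinality among the nonempty subsets of $U$. The restriction of $f$ to $U$ is again a posimodular sum, so Theorem~\ref{main} computes $M(U)$. We use $\Theta(n^2\log n)$ runs for every call.

The set $M(U)$ is extreme. It is a maximal extreme subset of $U$, because an extreme set properly containing it would have a smaller value. By laminarity, the other maximal extreme subsets of $U$ are exactly those of $U\setminus M(U)$. Thus we find all of them, with one call each. Taking $U=V$ gives the maximal extreme sets.

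Now let $Y$ be extreme with $|Y|\ge2$. Among the sets $M(Y\setminus\{v\})$, $v\in Y$, choose $X$ with minimum value and, subject to this, minimum cardinality. As above, $X$ is maximal among the extreme proper subsets of $Y$, and the other such sets are the maximal extreme subsets of $Y\setminus X$. Repeating this for every extreme set found takes $O(n^2)$ calls in total. A union bound controls the failure probability.
\end{proof}

Given demands $p:V\to\mathbb Z_+$, a nonempty set $X$ is \emph{deficient} if $f(X)<\max_{v\in X}p(v)$. A \emph{transversal} is a set that meets every deficient set.

\begin{corollary}
For a posimodular sum $f$, the following problems can be solved with high probability in polynomial time.
\begin{itemize}
\item[(i)] Minimize $f+h$ over nonempty sets, where $h$ is an arbitrary monotone function given by an oracle.
\item[(ii)] Find a transversal of minimum cost, when the demands are uniform and the elements have arbitrary nonnegative costs.
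\end{itemize}
\end{corollary}

\begin{proof}
(i) If $S$ minimizes $f+h$, then so does the extreme set $M(S)\subseteq S$. It suffices to evaluate $h$ on the extreme sets.

(ii) For uniform demands, the minimal deficient sets are extreme, and hence pairwise disjoint. Choose a cheapest element from each.
\end{proof}

\section{Solid sets and nonuniform demands}\label{solid}

Let $X$ be a minimal deficient set, and let $v\in X$ have the largest demand in $X$. Every $Y$ with $v\in Y\subsetneq X$ satisfies $f(Y)\ge p(v)>f(X)$, so $X$ is solid. For posimodular and submodular $f$, a transversal of minimum size can be found in polynomial time \cite{SMNF}.

\subsection{Hardness without submodularity}

\begin{theorem}\label{hard}
For posimodular sums of rank two, it is NP-hard to minimize $f$ over the sets containing a given element, and to find a transversal of minimum size.
\end{theorem}

\begin{proof}
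Let $(W,E)$ be a graph with independence number $\beta$. Add a new element $c$, and put
\[
f(X)=\sum_{v\in W}\bigl[|X\cap\{c,v\}|=1\bigr]+\sum_{uv\in E}[u,v\in X].
\]
Each term is a cut function or monotone, and hence posimodular. For $U\subseteq W$ we have $f(U\cup\{c\})=|W|-|U|+e(U)$, where $e(U)$ is the number of edges inside $U$. Deleting one end of each such edge shows that $|U|-e(U)\le\beta$. Equality holds for a maximum independent set, so the minimum over sets containing $c$ is $|W|-\beta$.

For $1\le k\le|W|$, give $c$ the demand $|W|-k+1$ and all other elements the demand $0$. A deficient set exists if and only if $\beta\ge k$. This is the case exactly when the empty set is not a transversal.
\end{proof}

Connectivities of the sum $f$ are therefore hard to compute. {\sc ContractTerms} avoids this obstacle by computing them only inside single terms.

\subsection{Almost-linear time for undirected networks}

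Let $f$ be the cut function of an undirected network $G=(V,E)$ with polynomially bounded positive integer capacities, and put $\ell=|V|+|E|$. A set $R$ is a transversal if and only if it can send $p(v)$ units of flow to each $v\notin R$. Finding a smallest such set is the \emph{source location problem} with uniform costs.

A \emph{Gomory--Hu tree} \cite{GH} is an edge-weighted tree on $V$ with the following property. For all distinct $u,v$, deleting a lightest edge of the $u$--$v$ path leaves the two sides of a minimum $u$--$v$ cut, whose value is the weight of that edge. For polynomially bounded capacities, such a tree can be computed deterministically in $\ell^{1+o(1)}$ time \cite[Theorem 1.1]{A+}.

The classical uncrossing argument for these trees gives the following.

\begin{lemma}\label{host}
Every solid set induces a connected subgraph of every Gomory--Hu tree $T$.
\end{lemma}

\begin{proof}
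Let $X$ be solid with respect to $v$. Suppose that the path in $T$ from $v$ to some $u\in X$ passes through a vertex $w\notin X$. Let $Z\ni v$ be the side of a minimum $v$--$w$ cut read from $T$. Then $u\notin Z$. Since $X\cup Z$ separates $v$ from $w$, we have $f(X\cup Z)\ge f(Z)$. Submodularity gives $f(X\cap Z)\le f(X)$, although $v\in X\cap Z\subsetneq X$. This is a contradiction.
\end{proof}

For $U\subseteq V$, let $\vol(U)$ be $|U|$ plus the sum of the numbers of edges at its vertices.

\begin{lemma}\label{test}
For every fixed $\varepsilon>0$, we can decide whether $U$ contains a deficient set in $O(\vol(U)\,\ell^{\varepsilon})$ time.
\end{lemma}

\begin{proof}
Identify $V\setminus U$ into one vertex $s$, which is isolated if $U=V$. Then $U$ contains a deficient set if and only if the minimum $v$--$s$ cut is smaller than $p(v)$ for some $v\in U$. This can be read from one Gomory--Hu tree of the new network, whose size is $O(\vol(U))$.

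We build the tree for each component separately, and join the trees by edges of weight zero. For a component of size $z>\ell^{\varepsilon/3}$, the capacities are polynomial in $z$, and \cite{A+} applies. For a smaller component, the algorithm of \cite{GH} with a cubic maximum flow routine takes $O(z^4)=O(z\ell^\varepsilon)$ time.
\end{proof}

Root a Gomory--Hu tree $T$ of $G$, and let $T_x$ be the subtree at $x$. Call one child of each inner vertex \emph{heavy}, choosing a child with the largest subtree, and call the others \emph{light} \cite{ST}. We start with $R=\emptyset$ and apply the following procedure to the root.

\medskip
\noindent{\bf Procedure} {\sc Locate}$(x)$

\smallskip
\noindent{\bf Step 1.} Follow heavy children from $x$ to a leaf, and write this path from the bottom as $v_1,\dots,v_k=x$. Call {\sc Locate}$(y)$ for every light child $y$ of a vertex on the path. Let $B_j$ consist of $v_j$ and the subtrees at its light children. Set $i:=1$.

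\smallskip
\noindent{\bf Step 2.} Find the smallest $j$ with $i\le j\le k$ such that $(B_i\cup\dots\cup B_j)\setminus R$ contains a deficient set. If there is none, return. Otherwise add $v_j$ to $R$, set $i:=j+1$, and repeat Step 2.

\begin{theorem}\label{source}
For every fixed $\varepsilon>0$, the source location problem with uniform costs and arbitrary demands, in an undirected network with polynomially bounded capacities, can be solved deterministically in $O(\ell^{1+\varepsilon})$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{host}, minimal deficient sets are connected in $T$.

We first show by induction that $R$ meets every deficient subset of $T_x$ when {\sc Locate}$(x)$ returns. Suppose that a minimal deficient set $X\subseteq T_x$ is missed. By induction, $X$ is not inside the subtree at a light child of the path. Being connected, it therefore contains a vertex of the path. It avoids the selected vertices, so it lies in a union of consecutive sets $B_j$ none of whose vertices $v_j$ was selected. This contradicts the choices in Step 2.

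Next we prove optimality. When $v=v_j$ is selected, choose a minimal deficient set $X_v\subseteq(B_i\cup\dots\cup B_j)\setminus R$. As above, $X_v$ contains a vertex of the path. It contains $v$, since otherwise connectivity would put it in $B_i\cup\dots\cup B_{j-1}$, against the minimality of $j$. Moreover, $X_v\subseteq T_v$, and $X_v$ avoids all other selected vertices of $T_v$, as these were selected earlier.

Suppose that $X_v$ and $X_w$ meet for distinct $v,w\in R$. Then $T_v$ and $T_w$ are nested, say $w\in T_v$. The connected set $X_v$ contains $v$ and meets $T_w$, so it contains $w$, a contradiction. Thus there are $|R|$ pairwise disjoint deficient sets, and $R$ is optimal.

It remains to implement Step 2. Let $q=\vol(B_i\cup\dots\cup B_j)$ for the index $j$ sought, with $j=k$ if there is none. For $b=1,2,4,\dots$, take the longest union $B_i\cup\dots\cup B_h$ of volume at most $b$, remove $R$, and test it by Lemma~\ref{test}. Stop when the test succeeds or $h=k$. This happens with $b<2q$. After a successful test, a binary search within that union finds $j$. Altogether we make $O(\log\ell)$ tests, each of volume less than $2q$.

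The values $q$ in one call {\sc Locate}$(x)$ sum to at most $\vol(T_x)$. A light child has at most half as many descendants as its parent, so each vertex lies in $T_x$ for $O(\log n)$ calls. The total volume tested is thus $O(\ell\log^2\ell)$. Applying Lemma~\ref{test} with $\varepsilon/2$ completes the proof.
\end{proof}

\end{document}
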